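\documentclass[12pt,tbtags,leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\HM}{\mathcal{M}}
\newcommand{\HE}{\mathcal{E}}
\newcommand{\HK}{\mathcal{K}}
\newcommand{\HD}{\mathcal{D}}
\newcommand{\HG}{\mathcal{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\HS}{\mathrm{HS}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Hilbert-Schmidtness: an elementary proof]
{Hilbert-Schmidtness of submodules containing $z_1-\varphi(z_2)$:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a finite Blaschke product. Luo, Izuchi and Yang showed
that, for submodules of $H^2(\D^2)$ containing $z_1-\varphi(z_2)$, being
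Hilbert-Schmidt is equivalent to being finitely generated. This paper gives
a short proof of both implications using only orthogonal projections and
orthonormal bases. It needs no Bergman space model and no Fredholm theory,
and it assumes no wandering subspace theorem. The proof also yields an
explicit bound for the Hilbert-Schmidt norm of the core operator.
\end{abstract}

\maketitle

\section{Introduction}
The Hardy space $H^2(\D^2)$ consists of the power series in $z_1,z_2$ with
square summable coefficients. We write $H^2(z_2)$ for the subspace of
functions that do not depend on $z_1$, and $M_g$ for multiplication by a
bounded analytic function $g$. A submodule is a closed subspace $\HM$ with
$z_1\HM\subseteq\HM$ and $z_2\HM\subseteq\HM$. The smallest submodule
containing a set $\mathcal S$ is denoted by $[\mathcal S]$, and $\HM$ is
finitely generated if $\HM=[\mathcal S]$ for a finite set $\mathcal S$. In one
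variable, Beurling's theorem provides every invariant subspace with a single
generator. In two variables even finite generation can fail (\cite{Ru69}),
and one would like to detect it from the isometries $R_{z_i}=M_{z_i}|\HM$,
$i=1,2$.

Guo and Yang \cite{GY04} attached to this pair the core operator
$$C=I-R_{z_1}R_{z_1}^*-R_{z_2}R_{z_2}^*+R_{z_1}R_{z_2}R_{z_1}^*R_{z_2}^*.$$
One says that $\HM$ is Hilbert-Schmidt when $C$ is. Yang \cite{Ya99}
conjectured that finite generation implies this property. The conjecture was
recently disproved by Luo, Yang and Zu \cite{LYZ}, but it holds for large
classes of submodules. In 2018, Luo, Izuchi and Yang \cite{LIY} proved it,
together with its converse, for submodules containing $z_1-\varphi(z_2)$
with $\varphi$ a finite Blaschke product. Zu, Yang and Lu \cite{ZYL} then
treated $\theta(z_1)-\varphi(z_2)$ for two finite Blaschke products. A
finitely generated submodule is now known to be Hilbert-Schmidt as soon as it
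contains a nonzero polynomial (Wang, Zhao and Zhu \cite{WZZ}), or just a
nonzero bounded function (\cite{LYZ}).

These results rest on a good deal of theory. To obtain Hilbert-Schmidtness,
\cite{LIY} passes to the vector-valued Bergman model of \cite{IY08}, computes
a Fredholm index, and applies the essential spectrum criterion of
\cite{Ya01}. The argument of \cite{WZZ} also builds on Yang's theorems, and
that of \cite{LYZ} uses the Sz.-Nagy--Foia\c{s} theory of $C_0$ contractions.
For the converse, \cite{LIY} combines the index theory of the fringe operator
with Shimorin's wandering subspace theorem \cite{Sh01}. Our purpose is to
prove the following statement without quoting any of these results. The
equivalence of (i) and (ii) is \cite[Theorem 1.1]{LIY}.

\begin{theorem}\label{main}
Suppose that a submodule $\HM$ contains $z_1-\varphi(z_2)$, where $\varphi$
is a finite Blaschke product of degree $n$. Then these conditions are
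equivalent:\\
(i) $\HM$ is finitely generated;\\
(ii) $C$ is Hilbert-Schmidt;\\
(iii) $C$ is compact.\\
Moreover, if $\HM=[f_1,\dots,f_r,z_1-\varphi(z_2)]$, then
$\|C\|_{\HS}^2\le 2nr+4$.
\end{theorem}

Three observations shorten the proof. First, $C$ is a difference of two
projections, and the presence of $z_1-\varphi(z_2)$ makes evaluation at
$z_1=0$ bounded below on both of their ranges, apart from finitely many
dimensions. This bounds $\|C\|_{\HS}$ directly. Second, a computation on
eigenvectors replaces the index of the fringe operator. Third, the inequality
behind the wandering subspace theorem can be read off from one explicit
function.

Several ideas are borrowed. Lemma \ref{row} is a form of Yang's lemma on
evaluation operators \cite{Ya99}, and the plan of cancelling an evaluation
operator is that of \cite{Ya01}; see \cite[Lemma 3.4 and Theorem 4.5]{Ya18}.
The description of $C$ by two projections, and the space called $\HE$ below,
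both appear in \cite[Section 3]{LYZ}. Lemma \ref{count} is essentially the
count in \cite[Lemma 3.6]{LIY}. Proposition \ref{wander} is a version of the
Aleman--Richter--Sundberg theorem \cite{ARS96}, known in this setting from
\cite{Sh01,III2}. Its proof follows the concavity method of Richter
\cite{Ri88} and Shimorin \cite{Sh01}, in the form that Izuchi, Izuchi and
Izuchi \cite{III1} drew from the bidisk proof of Sun and Zheng \cite{SZ09}.

Section 2 contains an estimate for the core operator of an arbitrary
submodule. Theorem \ref{main} is proved in Section 3.1. In Section 3.2 we show
that, for submodules containing $z_1-z_2$, the estimate for $\|C\|_{\HS}^2$
is exact up to an additive constant.

\section{Core operator}
Fix a submodule $\HM$, and let $P$ be the orthogonal projection of
$H^2(\D^2)$ onto $\HM$. The operators
$$P_i=P-M_{z_i}PM_{z_i}^*\quad(i=1,2),\qquad Q=M_{z_2}P_1M_{z_2}^*$$
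are the orthogonal projections onto $\HM\ominus z_i\HM$ and
$z_2(\HM\ominus z_1\HM)$, respectively. We extend $C$ by zero on $\HM^\perp$.
Expanding its definition gives
\begin{equation}\label{core}
C=P_1-Q=P_2-M_{z_1}P_2M_{z_1}^*.
\end{equation}
Let $L=I-M_{z_1}M_{z_1}^*$. This is the orthogonal projection onto
$H^2(z_2)$, and $Lf=f(0,z_2)$. Recall that
$\|Y\|_{\HS}^2=\sum_k\|Ye_k\|^2\in[0,\infty]$ does not depend on the
orthonormal basis $\{e_k\}$, and that $\|Y^*\|_{\HS}=\|Y\|_{\HS}$.

\begin{lemma}\label{row}
$\|LC\|_{\HS}\le 1$.
\end{lemma}
\begin{proof}
Since $M_{z_1}^*z_2^j=0$, (\ref{core}) gives $Cz_2^j=P_2z_2^j$. Hence
$$\|Cz_2^j\|^2=\langle P_2z_2^j,z_2^j\rangle=\|Pz_2^j\|^2-\|Pz_2^{j-1}\|^2,$$
where the last term is absent for $j=0$. The sum over $0\le j\le k$
telescopes to $\|Pz_2^k\|^2\le1$. Thus $\|LC\|_{\HS}=\|CL\|_{\HS}\le1$.
\end{proof}

The factor $L$ can be removed if it is bounded below on most of $\ran P_1$.

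\begin{prop}\label{cancel}
Let $\HD$ be a closed subspace of $\HM\ominus z_1\HM$ of finite codimension
$d$, and let $c>0$. If $\|f\|^2\le c\|Lf\|^2$ for all $f\in\HD$, then
$\|C\|_{\HS}^2\le 2d+2c$.
\end{prop}
\begin{proof}
Consider the two contractions
$$Y_1=C(I-Q)=P_1(I-Q),\qquad Y_2=C(I-P_1)=-Q(I-P_1).$$
The left-hand expressions and Lemma \ref{row} give $\|LY_i\|_{\HS}\le1$. The
right-hand expressions give $\ran Y_1\subseteq\ran P_1$ and
$\ran Y_2\subseteq\ran Q$.

Put $\HD_1=\HD$ and $\HD_2=z_2\HD$. These subspaces have codimension $d$ in
$\ran P_1$ and $\ran Q$, respectively. Since $L(z_2f)=z_2Lf$, the inequality
$\|f\|^2\le c\|Lf\|^2$ holds on both. The closed subspace
$\{h:Y_ih\in\HD_i\}$ has codimension at most $d$ in $H^2(\D^2)$, so there is
an orthonormal basis of $H^2(\D^2)$ with at most $d$ vectors outside it.
Summing over this basis, we get
$$\|Y_i\|_{\HS}^2\le d+c\|LY_i\|_{\HS}^2\le d+c,\qquad i=1,2.$$
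Finally, $P_1C=Y_1$ and $(I-P_1)C=Y_2^*$, so
$\|C\|_{\HS}^2=\|Y_1\|_{\HS}^2+\|Y_2\|_{\HS}^2$.
\end{proof}

\section{Hilbert-Schmidtness}
\subsection{Submodules containing $z_1-\varphi(z_2)$}
Let $\varphi=\varphi(z_2)$ be an inner function, put $\psi=z_1-\varphi(z_2)$,
and suppose $\psi\in\HM$. As $\psi$ is bounded and the polynomials are dense,
$\psi H^2(\D^2)\subseteq[\psi]\subseteq\HM$. Define
$$\HK=\overline{z_1\HM+\psi H^2(\D^2)},\qquad \HE=\HM\ominus\HK.$$
Then $\HK$ is a submodule, and $\HE\subseteq\HM\ominus z_1\HM$. We shall see
that each condition in Theorem \ref{main} amounts to $\dim\HE<\infty$.

\begin{prop}\label{bound}
If $\dim\HE<\infty$, then $\|C\|_{\HS}^2\le 2\dim\HE+4$.
\end{prop}
\begin{proof}
Let $f=z_1m+\psi h$ with $m\in\HM$ and $h\in H^2(\D^2)$, and put $g=Lh$.
Then $Lf=-\varphi g$, and $f-\psi g=z_1(m+\psi M_{z_1}^*h)\in z_1\HM$.
Therefore
$$\|P_1f\|^2=\|P_1(\psi g)\|^2\le\|z_1g-\varphi g\|^2=2\|g\|^2=2\|Lf\|^2.$$
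By continuity, $\|P_1f\|^2\le2\|Lf\|^2$ for all $f\in\HK$. Since
$\HM\ominus z_1\HM=(\HK\ominus z_1\HM)\oplus\HE$, Proposition \ref{cancel}
applies with $\HD=\HK\ominus z_1\HM$, $d=\dim\HE$ and $c=2$.
\end{proof}

\begin{prop}\label{wander}
$\HM=[\HE\cup\{\psi\}]$.
\end{prop}
\begin{proof}
Let $\HG=\HM\ominus[\HE\cup\{\psi\}]$. This space is invariant under
$R_{z_1}^*$, is contained in $\HK$, and is orthogonal to $\psi H^2(\D^2)$.
Note that a function $f$ is orthogonal to $\psi H^2(\D^2)$ exactly when
$M_{z_1}^*f=M_\varphi^*f$.

Take $x\in\HG$, and set
$$y=R_{z_1}^*x\in\HG,\qquad v=z_1y+\varphi Ly.$$
Since $\varphi Ly\in H^2(z_2)$, we have $M_{z_1}^*v=y$. Since $M_\varphi$ is
an isometry whose adjoint commutes with $M_{z_1}$, we also have
$$M_\varphi^*v=z_1M_\varphi^*y+Ly=z_1M_{z_1}^*y+Ly=y.$$
So $v$, like $x$, is orthogonal to $\psi H^2(\D^2)$. In addition,
$\langle v,z_1m\rangle=\langle y,m\rangle=\langle x,z_1m\rangle$ for all
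$m\in\HM$. Thus $v-x\perp\HK$. As $x\in\HK$, it follows that
\begin{equation}\label{concave}
\|x\|^2\le\|v\|^2=\|y\|^2+\|Ly\|^2=2\|y\|^2-\|M_{z_1}^*y\|^2
\le2\|y\|^2-\|R_{z_1}^*y\|^2.
\end{equation}

Now let $t_k=\|R_{z_1}^{*k}x\|^2=\|PM_{z_1}^{*k}x\|^2$, a sequence that
decreases to $0$. Applying (\ref{concave}) to $R_{z_1}^{*k}x\in\HG$ gives
$$0\le t_k-t_{k+1}\le t_{k+1}-t_{k+2},\qquad k\ge0.$$
These differences are nondecreasing and have the finite sum $t_0$, so they
all vanish. Hence $\|x\|^2=t_0=0$, and $\HG=\{0\}$.
\end{proof}

From now on $\varphi$ is a finite Blaschke product, with zeros
$\lambda_1,\dots,\lambda_n\in\D$ repeated according to multiplicity. Write
$\varphi=p/q$, where $p=\prod_{j=1}^n(z_2-\lambda_j)$ and $q$ is a polynomial
in $z_2$. For $m\in\HM$ we have $pm=z_1qm-\psi qm$, so
\begin{equation}\label{pM}
p\HM\subseteq\HK.
\end{equation}

\begin{lemma}\label{count}
If $\HM=[f_1,\dots,f_r,\psi]$, then $\dim\HE\le nr$.
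\end{lemma}
\begin{proof}
Suppose $e\in\HE$ is orthogonal to the $nr$ functions $z_2^kf_j$, where
$0\le k<n$ and $1\le j\le r$. Every polynomial $h$ has the form
$z_1h_1+ph_2+\rho(z_2)$, where $h_1,h_2,\rho$ are polynomials and
$\deg\rho<n$. By (\ref{pM}), $hf_j-\rho f_j\in\HK$, so $e\perp hf_j$. Also
$e\perp h\psi$. Hence $e\perp\HM$, and $e=0$.
\end{proof}

\begin{lemma}\label{compact}
If $C$ is compact, then $\dim\HE<\infty$.
\end{lemma}
\begin{proof}
Since $\HK$ is a submodule, $R_{z_2}^*$ restricts to an operator $X$ on
$\HE$. By (\ref{pM}), $\prod_{j=1}^n(X-\overline{\lambda_j})=0$, and so
$$\dim\HE\le\sum_{j=1}^n\dim\ker(X-\overline{\lambda_j}).$$
Let $f\in\ker(X-\overline{\lambda_j})$. Then $P_1f=f$ and
$Qf=z_2P_1R_{z_2}^*f=\overline{\lambda_j}z_2f$, whence
\begin{equation}\label{eigen}
Cf=(1-\overline{\lambda_j}z_2)f,\qquad \|Cf\|\ge(1-|\lambda_j|)\|f\|.
\end{equation}
A compact operator cannot be bounded below on an infinite dimensional
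subspace, so each of the $n$ kernels has finite dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\HM$ is generated by $f_1,\dots,f_r$, with or without $\psi$, then Lemma
\ref{count} and Proposition \ref{bound} give $\|C\|_{\HS}^2\le2nr+4$. This
proves the estimate and shows that (i) implies (ii). Hilbert-Schmidt operators
are compact, so (ii) implies (iii). If (iii) holds, then $\HE$ has a finite
basis by Lemma \ref{compact}. By Proposition \ref{wander}, this basis and
$\psi$ generate $\HM$, which is (i).
\end{proof}

\subsection{Submodules containing $z_1-z_2$}
When $\varphi(z_2)=z_2$, Proposition \ref{bound} has a matching lower bound.

\begin{corollary}
Suppose $z_1-z_2\in\HM$ and $d=\dim\HE<\infty$. Then
$$2d-1\le\|C\|_{\HS}^2\le2d+4.$$
\end{corollary}
\begin{proof}
Only the first inequality is left to prove. Here $X=0$, so $C$ is the identity
on $\HE$ by (\ref{eigen}). It suffices to show that $\dim\ker(C+I)\ge d-1$.

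The functions $e\in\HE$ with $e(0,0)=0$ form a space of dimension at least
$d-1$. For such an $e$, write $Le=z_2h$ with $h\in H^2(z_2)$, and put
$u=M_{z_1}^*e+h$ and $g=u-Pu$. Then $z_1u=e+\psi h$, so $z_1g\in e+\HK$.
Hence $z_1g\in\HM$, and the linear map $e\mapsto g$ is injective. Since
$g\perp\HM$, we have $z_1g\in\HM\ominus z_1\HM$, so $z_1z_2g\in\ran Q$. Since
$z_2g=z_1g-\psi g\in\HM$, we also have $z_1z_2g\in z_1\HM\subseteq\ker P_1$.
Therefore $C(z_1z_2g)=-z_1z_2g$.
\end{proof}

We close with a remark on the hypothesis of Theorem \ref{main}. The
finiteness of the Blaschke product entered only through (\ref{pM}), and
Propositions \ref{bound} and \ref{wander} hold for every inner function
$\varphi$. For instance, $\HM=[z_1-\varphi(z_2)]$ has $\HE=\{0\}$. Its
Hilbert-Schmidtness, first proved in \cite{IY08}, thus follows with the bound
$\|C\|_{\HS}\le2$, uniformly in $\varphi$.

\end{document}
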